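\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\blk}{\par\medskip\noindent}
\begin{document}
\title{{\bf The proportion of sets with prescribed numbers of missing sums and differences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hegarty proved that, for all $j,k\geq 0$, a positive proportion $c_{j,k}$ of the subsets $A$ of a long interval $\{0,1,\dots,n\}$ satisfy $|A+A|=(2n+1)-j$ and $|A-A|=(2n+1)-2k$, and he asked for good estimates of these constants. We determine their exponential order for all $j$ and $k$. First, if $r=|A+A|-|A-A|\geq 0$, then $c_{j,k}=(j+1)2^{-j/2-r+O((r+1)^{4/5})}$. Secondly, $c_{j,k}=2^{-I(j,k)+o(j+k)}$ uniformly in $j$ and $k$, where $I$ is given by a variational formula. Thirdly, we evaluate $I$ exactly for $j\leq 9k$ and show that it is computable everywhere.
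\end{abstract}

\head{1. Introduction}
For sets $A,B$ of integers, write
\[
A+B:=\{a+b : a\in A,\ b\in B\},\qquad A-B:=\{a-b : a\in A,\ b\in B\}.
\]
A finite set with $|A+A|>|A-A|$ is called an MSTD (more sums than differences) set. Every non-empty $A\subseteq\{0,1,\dots,n\}$ determines two integers $j,k\geq0$ through
\begin{equation}\label{jk}
|A+A|=(2n+1)-j,\qquad |A-A|=(2n+1)-2k,
\end{equation}
and it is an MSTD set exactly when $j<2k$. Let $c_{j,k}(n)$ be the proportion of the $2^{n+1}$ subsets for which (\ref{jk}) holds.

Martin and O'Bryant [7] discovered that the proportion of MSTD sets stays bounded away from zero. Proving a conjecture of theirs, Hegarty [5, Theorem 8] showed that $\liminf_n c_{j,k}(n)>0$ for every pair $(j,k)$. Zhao [11] then showed that
\[
c_{j,k}:=\lim_{n\to\infty}c_{j,k}(n)
\]
exists. The lower bounds in [5] have the form $2^{-O(k)}$ for $j\leq k$ and $2^{-O(3^j)}$ for $j\geq k$. Hegarty expected them to be far from the truth and posed the problem of estimating $c_{j,k}$.

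The later estimates that we know of treat sums and differences separately. Lazarev, Miller and O'Bryant [6] proved that $2^{-j/2}\ll\sum_k c_{j,k}\ll 0.81^{\,j}$. Green and Morris [3] showed that the sumset of a random set of natural numbers misses at least $j$ of them with probability $2^{-j/2+o(j)}$. Container arguments extended this to sparse random sets in [1] and, for the optimal range of densities, in the recent work of Nenadov and Verlinde [8]. Harvey-Arnold, Miller and Peng [4] bounded $\sum_j c_{j,k}$ numerically for small $k$.

Here we replace the positivity in Hegarty's theorem by upper and lower bounds whose exponents match. We begin with the sets that have at least as many sums as differences.

\blk{\bf Theorem 1} {\em If $r:=2k-j\geq 0$, then
\[
c_{j,k}=(j+1)\,2^{-j/2-r+O((r+1)^{4/5})},
\]
with an absolute implied constant. Moreover, for each fixed integer $r$, of either sign, there is $C_r>0$ such that $c_{j,k}\sim C_r\,j\,2^{-j/2}$ as $j\to\infty$ with $2k-j=r$.}

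\medskip
The general result needs some notation. Let $\N=\{0,1,2,\dots\}$. A {\em random} subset contains each element independently with probability $1/2$. Logarithms are to base 2.

\blk{\sc Definition :} Let $0\in F\subseteq\N$ and $a\in\N$, and let $R$ be a random subset of $\N$. Put
\[
X_{F,a}(R):=|[0,a)\setminus(F+R)|,\qquad P_{F,a}(s):=\E\, s^{X_{F,a}(R)}.
\]
We call $(F,a)$ a {\em pattern of length $a$} if $0\in F\subseteq[0,a)$. For a pattern, put
\[
W_{F,a}(z,w):=(z/2)^a\,P_{F,a}(z)\,P_{F,a}(w),
\]
and let $D_{F,a}$ be the set of pairs of positive reals $(z,w)$ with
\[
z\leq2,\qquad w\leq4,\qquad z^2w\leq2,\qquad W_{F,a}(z,w)\leq1 .
\]
For real $j,k\geq0$, set
\[
I_{F,a}(j,k):=\sup_{(z,w)\in D_{F,a}}(j\log z+k\log w),\qquad I(j,k):=\inf_{(F,a)}I_{F,a}(j,k).
\]

\blk{\bf Theorem 2} {\em Uniformly as $j+k\to\infty$,
\[
c_{j,k}=2^{-I(j,k)+o(j+k)}.
\]
Also $\frac12\leq c_{j,k}(n)/c_{j,k}\leq2$ for all $n\geq C(j+k+1)$, where $C$ is an absolute constant.}

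\medskip
The range of $n$ is best possible apart from the value of $C$. For $j\leq2k$ one has $I(j,k)=2k-j/2$, in agreement with Theorem 1. For $j>2k$ the answer is less simple. Write $W_d$ for the polynomial $W$ of the pattern $([0,d),d)$, so that
\begin{align*}
W_2&=z^2(z^2+z+2)(w^2+w+2)/64,\\
W_3&=z^3(z^3+z^2+2z+4)(w^3+w^2+2w+4)/512 .
\end{align*}

\blk{\bf Theorem 3} {\em {\rm (a)} If $2k\leq j\leq9k$, then
\[
I(j,k)=\max\{j\log z+k\log w\ :\ z,w>0,\ z^2w\leq2,\ W_2\leq1,\ W_3\leq1\}.
\]
In particular $c_{j,k}=2^{-k}z_0^{-(j-2k)+o(j)}$ for $2k\leq j\leq6k$, where $z_0=1.7468\ldots$ is the largest real root of $(z^2+z+2)(z^4+z^2+2)=32z^2$.

{\rm (b)} For each $\epsilon>0$ there is an effectively computable $a_0$ such that, for all $j\geq2k$, some pattern of length at most $a_0$ has $I_{F,a}(j,k)\leq I(j,k)+\epsilon j$.}

\medskip
For $j>9k$ we therefore have an exact formula for the exponent, computable to any accuracy, but no closed form. The three theorems also show that the two tails of $|A+A|-|A-A|$ decay at different rates.

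\blk{\bf Corollary 4} {\em Let $p_r$ be the limiting proportion of subsets of $\{0,\dots,n\}$ with $|A+A|-|A-A|=r$. There is a constant $\theta$ with $1.75<\theta<1.83$ such that, as $r\to+\infty$,
\[
p_r=2^{-r+O(r^{4/5})},\qquad p_{-r}=\theta^{-r+o(r)}.
\]}

Section 2 reduces the problem to the two ends of $A$ and proves the correlation inequality (Lemma 6) behind all our upper bounds. Theorems 1 and 2 are proved in Section 3, and Theorem 3 and Corollary 4 in Section 4. Section 5 lists what remains open.

\head{2. Fringes and patterns}
That only the two ends of $A$ matter is the idea of [7], developed in [11]. Identities like (\ref{shift}) below appear, for sums or differences alone, in [6] and [4].

Let $U,V$ be independent random subsets of $\N$, each conditioned to contain $0$. Put
\[
J:=|\N\setminus(U+U)|+|\N\setminus(V+V)|,\qquad K:=|\N\setminus(U+V)|,
\]
and $c^*_{j,k}:=\Prob(J=j,\ K=k)$.

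\blk{\bf Lemma 5} {\em There is $\gamma>0$ with $\sum_{j,k}|c_{j,k}(n)-c_{j,k}|=O(2^{-\gamma n})$, and
\begin{equation}\label{shift}
c_{j,k}=\sum_{t\geq0}(t+1)2^{-t-2}\,c^*_{j-2t,\,k-t}.
\end{equation}}

\noindent{\sc Proof :} Let $\tilde U,\tilde V$ be independent random subsets of $\N$, not conditioned. An integer $x\geq0$ has $\lceil x/2\rceil$ disjoint representations as a sum of two distinct elements of $\N$. Hence
\begin{equation}\label{tail}
\Prob\big(\mbox{one of $\tilde U+\tilde U$, $\tilde V+\tilde V$, $\tilde U+\tilde V$ misses some $x\geq N$}\big)=O\big((3/4)^{N/2}\big).
\end{equation}
The same bound holds for $U,V$.

Put $h=\lfloor n/2\rfloor$ and choose a random $A\subseteq[0,n]$ so that, on $[0,h)$, the sets $A$ and $n-A$ agree with $\tilde U$ and $\tilde V$. For $0\leq x<h$, the statements $x\in A+A$, $2n-x\in A+A$ and $\pm(n-x)\in A-A$ say that $x$ lies in $\tilde U+\tilde U$, $\tilde V+\tilde V$ and $\tilde U+\tilde V$ respectively. Every other possible sum or non-zero difference has $\Omega(n)$ disjoint representations. So, outside an event of exponentially small probability, the pair $(j,k)$ in (\ref{jk}) equals the pair $(J,K)$ formed from $\tilde U,\tilde V$.

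Finally, write $\tilde U=\min\tilde U+U$ and $\tilde V=\min\tilde V+V$. The sum of the two minima is independent of $(U,V)$. It equals $t$ with probability $(t+1)2^{-t-2}$, and then it adds $(2t,t)$ to $(J,K)$. \hfill$\Box$

\medskip
We use the FKG inequality [2]: if a positive probability measure $\nu$ on the subsets of a finite set satisfies $\nu(S\cup T)\nu(S\cap T)\geq\nu(S)\nu(T)$, then two increasing (or two decreasing) functions have non-negative covariance. An increasing and a decreasing function therefore have non-positive covariance. For the uniform measure this is Harris's inequality.

Fix $F$ with $0\in F\subseteq\N$ and drop it from the notation. The {\em degree} of $x\in\N$ is $|F\cap[0,x]|$. For $s>0$, let $\nu_{x,s}$ be the probability measure on sets $R\subseteq[0,x]$ with weights proportional to $s^{X_x(R)}$. Put
\[
\pi_x(s):=\nu_{x,s}(x\notin F+R),\qquad q_x(s):=\frac{P_{x+1}(s)}{P_x(s)}=1+(s-1)\pi_x(s).
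\]
Then $P_a=\prod_{x<a}q_x$. The event $x\notin F+R$ requires $x\notin R$, and $X_x$ does not depend on whether $x\in R$. So $\pi_x\leq1/2$, with equality in degree 1, and
\begin{equation}\label{triv}
q_x(s)\ \mbox{ lies between $1$ and $(1+s)/2$.}
\end{equation}
Define
\[
u_d(s):=1+\sum_{i=0}^{d-1}(2/s)^i,\qquad g_d(s):=1+\frac{s-1}{u_d(s)} .
\]
For $s>1$, $g_d(s)$ increases with $s$ and decreases with $d$. Also $g_d(2)=1+1/(d+1)$.

\blk{\bf Lemma 6} {\em If $x$ has degree $d$ and $z\geq1$, then $q_x(z)\leq g_d(z)$. If $F\supseteq[0,x]$, then $q_x(s)=g_{x+1}(s)$ for all $s>0$.}

\blk{\sc Proof :} Let $x\geq1$ and $\nu=\nu_{x,s}$. If $0\notin R$, write $R=1+R_1$. Then $X_x(R)=1+X_{x-1}(R_1)$, and $x\in F+R$ if and only if $x-1\in F+R_1$. Hence
\[
\nu(0\notin R)=\frac{s}{2q_{x-1}},\qquad \nu(x\notin F+R\mid0\notin R)=\pi_{x-1}.
\]
If $x\in F$, then $x\notin F+R$ forces $0\notin R$. So $\pi_x=s\pi_{x-1}/(2q_{x-1})$, that is,
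\[
\frac1{\pi_x}=\frac2s\Big(\frac1{\pi_{x-1}}+s-1\Big).
\]
The map $u\mapsto(2/s)(u+s-1)$ is increasing and sends $u_d$ to $u_{d+1}$, and $1/\pi_0=2=u_1$. This proves the second statement.

Now let $s=z\geq1$. We have $X_x(S\cup T)+X_x(S\cap T)\geq X_x(S)+X_x(T)$, since this holds for the indicator of each event $y\notin F+R$. Thus FKG applies to $\nu$. The events $0\notin R$ and $x\notin F+R$ are decreasing, so $\pi_x\leq\pi_{x-1}$. Using this when $x\notin F$, and the recursion when $x\in F$, we get $1/\pi_x\geq u_d$ by induction on $x$. \hfill$\Box$

\medskip
By (\ref{triv}), the points $(1/\sqrt2,4)$ and $(\sqrt2,1)$ lie in every $D_{F,a}$. Now
\[
j\log z+k\log w=\tfrac j2\log(z^2w)+(k-\tfrac j2)\log w=k\log(z^2w)+(j-2k)\log z .
\]
The middle expression shows that $I(j,k)=2k-j/2$ for $j\leq2k$. The last shows that, for $j\geq2k$, the supremum defining $I_{F,a}$ may be restricted to $z\geq\sqrt2$, and hence to $w\leq1$. In particular $I_{F,a}(1,\kappa)$ is non-increasing for $0\leq\kappa\leq1/2$. In all cases $j/2\leq I(j,k)\leq j+2k$.

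\blk{\bf Lemma 7} {\em Let $j\geq2k$ and $0<\eta\leq1/4$. For each pattern there is $(z,w)\in D_{F,a}$ with $z\geq1$, $\eta\leq w\leq1$ and
\[
j\log z+k\log w\geq I_{F,a}(j,k)-2\eta j .
\]
The function $\kappa\mapsto I(1,\kappa)$ is continuous for $0\leq\kappa\leq1/2$.}

\blk{\sc Proof :} Adjoin to a set $R\subseteq[0,a)$ the $X_a(R)$ elements of $[0,a)\setminus(F+R)$. None of them was in $R$, and the new set has $X_a=0$. Grouping the sets $R$ by the new set gives
\[
P_a(\eta)\leq(1+\eta)^a\,\Prob(X_a=0)\leq(1+\eta)^aP_a(w)\qquad(w>0).
\]
So if $(z,w)\in D_{F,a}$ with $z\geq\sqrt2$ and $w<\eta$, then $(z/(1+\eta),\eta)\in D_{F,a}$. This replacement loses at most $j\log(1+\eta)\leq2\eta j$, and the first statement follows by compactness.

The maximum of $\log z+\kappa\log w$ over the points of $D_{F,a}$ with $z\geq1$ and $\eta\leq w\leq1$ has Lipschitz constant at most $\log(1/\eta)$ in $\kappa$. So does its infimum over all patterns. Thus $I(1,\cdot)$ is a uniform limit of continuous functions. \hfill$\Box$

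\head{3. Proofs of Theorems 1 and 2}
Part One gives the upper bounds. Part Two gives constructions that match them.

\begin{center}{\bf Part One}\end{center}
{\bf Lemma 8} {\em Let $N=20(j+k+1)$. Then
\begin{align}
c^*_{j,k}&\leq(4/3)^j\,4^{-k}\,2^{O(N^{3/4})}&&\mbox{for all $j,k$},\label{upA}\\
c^*_{j,k}&\leq2^{-I(j,k)+O(N^{3/4})}&&\mbox{for $j\geq2k$}.\label{upB}
\end{align}}

\noindent{\sc Proof :} Put $L=\lceil N^{1/3}\rceil$. We discard the event that one of the three sumsets misses an integer $x\geq N$, or that $U$ or $V$ has fewer than $L$ elements below $N$. By (\ref{tail}), its probability is $O((3/4)^{N/2}+N^L2^{-N})=O(16^{-j-k})$, which is within both bounds.

Let $F$ and $G$ consist of the $L$ smallest elements of $U$ and $V$, and put $a=1+\max F$ and $b=1+\max G$. There are at most $N^{2L}=2^{O(N^{3/4})}$ choices of $(F,G)$, so it is enough to bound the contribution of one choice. That choice has probability $4\cdot2^{-a-b}$. Given it,
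\[
U=F\cup(a+R),\qquad V=G\cup(b+R'),
\]
where $R,R'$ are independent random subsets of $\N$. Outside the discarded event we have
\begin{align}
J&\leq a+b+X_{F,N}(R)+X_{G,N}(R'),\label{i}\\
2K&\leq a+b+X_{G,N}(R)+X_{F,N}(R'),\label{ii}\\
J&\geq a+b+X_{F,a}(R)+X_{G,b}(R')-2L^2,\label{iii}\\
K&\geq b+X_{F,a-b}(R')-L^2\qquad\mbox{if $a\geq b$}.\label{iv}
\end{align}
Indeed, (\ref{i}) holds because $U+U\supseteq a+F+R$, and likewise for $V$. For (\ref{ii}), note that $U+V$ contains both $a+G+R$ and $b+F+R'$. Below $2a$ the set $U+U$ agrees with $(F+F)\cup(a+F+R)$, and likewise for $V$, which gives (\ref{iii}). Below $a$ the set $U+V$ agrees with $(F+G)\cup(b+F+R')$, which gives (\ref{iv}).

Every $x\geq a$ has degree $L$ with respect to $F$. So for $1\leq z\leq2$, Lemma 6 gives
\begin{equation}\label{cut}
P_{F,N}(z)\leq\exp(N/L)P_{F,a}(z),\qquad P_{G,N}(z)\leq\exp(N/L)P_{G,b}(z).
\end{equation}

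On the event $J=j$, $K=k$ we have $(4/3)^j4^{-k}(3/4)^J2^{2K}=1$. Insert (\ref{ii}) and (\ref{iii}) and take expectations over $R,R'$. Each $X$ is a decreasing function. By Harris's inequality and (\ref{cut}), the contribution of $(F,G)$ is at most
\[
(4/3)^j4^{-k}\,2^{O(N^{2/3})}\,(3/4)^{a+b}\,P_{F,a}(\tfrac34)P_{F,a}(2)\,P_{G,b}(\tfrac34)P_{G,b}(2).
\]
The product $q_x(\frac34)q_x(2)$ equals $21/16<4/3$ in degree 1, and is at most $g_2(2)=4/3$ in higher degree. This proves (\ref{upA}).

For (\ref{upB}) we may assume by symmetry that $a\geq b$. Choose $(z,w)\in D_{F,a}$ by Lemma 7 with $\eta=1/N$. Argue in the same way with $z^{J-j}w^{K-k}$, using (\ref{i}) and (\ref{iv}). Since $w^{-L^2}\leq N^{L^2}$, the contribution is at most
\[
z^{-j}w^{-k}\,2^{O(N^{3/4})}\,(z/2)^{a+b}\,w^b\,P_{F,a}(z)\,P_{G,b}(z)\,P_{F,a-b}(w).
\]
By (\ref{triv}), $P_{G,b}(z)\leq(\frac{1+z}2)^b$ and $P_{F,a-b}(w)\leq(\frac2{1+w})^bP_{F,a}(w)$. So the contribution is at most
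\[
2^{-I(j,k)+O(N^{3/4})}\;W_{F,a}(z,w)\left(\frac{z(1+z)}2\cdot\frac w{1+w}\right)^b .
\]
Here $W_{F,a}(z,w)\leq1$. Since $w\leq2/z^2$ and $z\leq2$, the bracket is at most $(z^2+z)/(z^2+2)\leq1$. \hfill$\Box$

\medskip
Put $r=2k-j$ and $i=j-2t$ in (\ref{shift}). This gives
\begin{equation}\label{shift2}
c_{j,k}=2^{-j/2}\sum_{\substack{0\leq i\leq j\\ i\equiv r\ ({\rm mod}\ 2)}}\frac{j-i+2}8\;2^{i/2}\,c^*_{i,(r+i)/2}.
\end{equation}
By (\ref{upA}),
\[
2^{i/2}c^*_{i,(r+i)/2}\leq2^{-r}\,(2\sqrt2/3)^i\,2^{O((|r|+i+1)^{3/4})},
\]
and $2\sqrt2/3<1$. The upper bound in Theorem 1 follows. So does the asymptotic formula, by dominated convergence, with $C_r=\frac18\sum_{i\equiv r\,(2)}2^{i/2}c^*_{i,(r+i)/2}$. This constant is positive because $c_{j,k}>0$ by [5].

Since $z^2w\leq2$ on each $D_{F,a}$, we have $I(j,k)\leq t+I(j-2t,k-t)$. Hence (\ref{shift}) and (\ref{upB}) give the upper bound in Theorem 2 for $j\geq2k$.

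\begin{center}{\bf Part Two}\end{center}
Both constructions prescribe $U$ and $V$ on an initial segment and then use the following lemma.

\blk{\bf Lemma 9} {\em There is an absolute constant $M_0\geq2$ with the following property. Let $1\leq\ell\leq b\leq M$ and $M\geq M_0$. Suppose that each of $U_1,V_1\subseteq[0,M)$ contains $0$, some $\ell$ consecutive integers of $[0,b)$, and all multiples of $\ell$ in $[M-b,M)$. Then, with probability at least $2^{-2M-O(M/\ell)}$, the sets $U,V$ agree with $U_1,V_1$ on $[0,M)$ and each of $U+U$, $V+V$, $U+V$ contains $[M,\infty)$.}

\blk{\sc Proof :} Prescribe $U,V$ on $[0,M)$, and require both to contain the multiples of $\ell$ in $[M,3M)$. This has probability $2^{-2M-O(M/\ell)}$. Let $B$ be either block of consecutive integers and let $M\leq x<3M$. Then $x-B$ contains a multiple of $\ell$ from $[M-b,3M)$, so $x$ lies in all three sumsets. Finally, apply (\ref{tail}) to the parts of $U,V$ in $[M,\infty)$. If $M_0$ is large, no $x\geq3M$ is missed, with conditional probability at least $1/2$. \hfill$\Box$

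\blk{\sc Case I :} $j\leq2k$.

\medskip
We keep only the term $i\in\{0,1\}$ of (\ref{shift2}). It suffices to show that
\begin{equation}\label{lowA}
c^*_{i,k}\geq2^{-2k-O((k+1)^{4/5})}\qquad(i=0,1;\ k\geq0).
\end{equation}
The idea is to use two bases of $\N$ whose sum is sparse. Each of them is a digit basis of the kind introduced by Raikov [9] and St\"ohr [10].

For $S\subseteq\{0,1,2,3\}$, let $Z_S$ be the set of elements of $\N$ whose non-zero digits in base 32 all occupy positions congruent modulo 4 to an element of $S$. Put
\[
B_1:=Z_{\{0,1\}}\cup Z_{\{2,3\}},\qquad B_2:=Z_{\{0,2\}}\cup Z_{\{1,3\}}.
\]
Then $B_1+B_1=B_2+B_2=\N$, and each of $B_1,B_2$ has $O(m^{1/2})$ elements below $m$. An index set of $B_1$ and an index set of $B_2$ share exactly one element. Adding digits without carrying, we see that $B_1+B_2$ has at most $4(63\cdot32\cdot32)^h\leq4\cdot2^{16h}$ elements below $2^{20h}$. So it has $O(m^{4/5})$ elements below $m$.

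Let $\ell=M_0+\lceil k^{1/4}\rceil$ and $V_0=B_2\cup[0,\ell)$. Let
\[
U_0=B_1\cup[0,\ell)\ \mbox{ if $i=0$},\qquad U_0=\{0\}\cup\big(2+(B_1\cup[0,\ell))\big)\ \mbox{ if $i=1$}.
\]
Then $V_0+V_0=\N$, while $U_0+U_0$ is $\N$ or $\N\setminus\{1\}$ respectively. Let $m$ be the $(k+1)$-st smallest element of $\N\setminus(U_0+V_0)$. Then $m\geq\max\{k,\ell\}$, and
\[
m-k=|(U_0+V_0)\cap[0,m)|=O(m^{4/5}+\ell m^{1/2})=O(m^{4/5}).
\]
Thus $m=k+O((k+1)^{4/5})$. Put $b=\ell+2$ and $M=m+b$, and let
\[
U_1=(U_0\cap[0,m))\cup[m,M),\qquad V_1=(V_0\cap[0,m))\cup[m,M).
\]
On the event of Lemma 9 we have $J=i$ and $K=k$. As $M/\ell=O((k+1)^{3/4})$, this proves (\ref{lowA}). Theorem 1 follows, and with it the estimate of Theorem 2 for $j\leq2k$.

\blk{\sc Case II :} $j\geq2k$.

\medskip
By passing to subsequences and using the continuity in Lemma 7, we may suppose that $j\to\infty$ and $k/j\to\kappa\in[0,1/2]$. It is then enough to prove, for each fixed pattern $(F,a)$, that
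\begin{equation}\label{lowB}
\log c_{j,k}\geq-jI_{F,a}(1,\kappa)-o(j).
\end{equation}

\noindent{\em Choice of parameters.} Write $P=P_{F,a}$ and $W=W_{F,a}$, and put
\[
\mu(s):=sP'(s)/P(s)>0,\qquad H(s):=\mu(s)\log s-\log P(s).
\]
Fix a small $\delta>0$ and put $\kappa'=\max\{\kappa,\delta\}$. Since $\kappa'>0$, the supremum $I_{F,a}(1,\kappa')$ is attained, at a point $(z,w)$ with $w\leq1$. In the coordinates $(\log z,\log w)$ the function $\log W$ is smooth and convex, with gradient $(a+\mu(z),\mu(w))$. All the constraints hold strictly when $z$ and $w$ are small. So the Kuhn--Tucker conditions give $\tau,\sigma,\rho\geq0$ with
\begin{equation}\label{kkt}
(1,\kappa')=\tau\,(2,1)+\sigma\,(1,0)+\rho\,\big(a+\mu(z),\,\mu(w)\big),
\end{equation}
where $\tau$, $\sigma$, $\rho$ vanish unless $z^2w=2$, $z=2$, $W(z,w)=1$ respectively. Taking the scalar product with $(\log z,\log w)$, we find
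\begin{equation}\label{value}
\tau+\sigma+\rho\,\big(a+H(z)+H(w)\big)=I_{F,a}(1,\kappa')\leq I_{F,a}(1,\kappa).
\end{equation}
Set
\[
h=\lfloor\rho j\rfloor,\quad\alpha=ha,\quad e=\lceil(\sigma+3\delta)j\rceil,\quad\ell=\lceil\sqrt j\,\rceil,\quad M=2\alpha+e+\ell,
\]
and $\hat F=\{hf:f\in F\}$. By (\ref{kkt}), $M\leq4j$ for large $j$.

\blk{\em The construction.} Splitting into residue classes modulo $h$ shows that $X_{\hat F,\alpha}$ is a sum of $h$ independent copies of $X_{F,a}$ (an empty sum if $h=0$). Weight each outcome by $s^{X_{\hat F,\alpha}}/P(s)^h$. The copies remain independent and now have mean $\mu(s)$. Applying Chebyshev's inequality and then removing the weight gives the usual Cram\'er bound
\[
\Prob\big(|X_{\hat F,\alpha}-h\mu(s)|\leq j^{2/3}\big)\geq2^{-hH(s)-o(j)}.
\]
Choose $R,R'\subseteq[0,\alpha)$ in these events for $s=z$ and $s=w$ respectively, and choose any $R''\subseteq[\alpha,M)$. The number of triples $(R,R',R'')$ is at least
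\begin{equation}\label{triples}
2^{M+\alpha-hH(z)-hH(w)-o(j)}.
\end{equation}
For each triple define
\begin{align*}
U_1&:=\hat F\cup[\alpha,\alpha+\ell)\cup(\alpha+e+R)\cup\big(\ell\N\cap[\alpha+e,M)\big),\\
V_1&:=R'\cup R''\cup[0,\ell)\cup\big(\ell\N\cap[0,M)\big).
\end{align*}
These sets, and any supersets of them in $[0,M)$, satisfy the hypotheses of Lemma 9 with $b=\alpha+\ell$.

By a {\em gap} of a set we mean an element of $[0,M)$ outside it. The set $V_1+V_1$ has no gaps. The set $U_1+V_1$ has none in $[\alpha,M)$, and below $\alpha$ it differs from $\hat F+R'$ in $O(\sqrt j)$ places. So its number of gaps is
\[
K_1=h\mu(w)+o(j)=(\kappa'-\tau)j+o(j).
\]
Below $M$, the set $U_1+U_1$ differs from $\alpha+e+\hat F+R$ in $O(\sqrt j)$ places. So its number of gaps is
\[
J_1=\alpha+e+h\mu(z)+o(j)=(1-2\tau+3\delta)j+o(j).
\]

\noindent{\em Reaching $(j,k)$ exactly.} Put $t=\max\{0,k-K_1\}$. Then $t\leq k$ and $(\tau-\delta)j-o(j)\leq t\leq\tau j+o(j)$. For large $j$ it follows that
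\[
0\leq K_1-(k-t)\leq\delta j+o(j),\qquad0\leq J_1-(j-2t)\leq3\delta j+o(j).
\]
Also $j-2t\geq\alpha$. If $\rho=0$ this is just $j\geq2t$. If $\rho>0$ it holds because (\ref{kkt}) gives $j-2t\geq\alpha+\rho\mu(z)j-o(j)$.

Since $\min U_1=0$, adding the largest gap of $U_1+V_1$ to $V_1$ removes that gap and no other. Repeat this until $k-t$ gaps remain. In the same way, add the largest gap of $U_1+U_1$ to $U_1$, repeatedly, until $j-2t$ gaps remain. At each of these later steps there are more than $\alpha$ gaps. So the added element is at least $\alpha$, and the gaps of $U_1+V_1$ are unaffected.

By Lemma 9, the resulting pair contributes at least $2^{-2M-o(j)}$ to $c^*_{j-2t,k-t}$. By (\ref{shift}), it contributes at least $2^{-2M-\tau j-o(j)}$ to $c_{j,k}$. Distinct pairs give disjoint events. The triple can be recovered from the pair by deleting at most $5\delta j$ of its at most $8j$ elements. So each pair comes from at most $2^{\psi(\delta)j}$ triples, where $\psi(\delta)\to0$ as $\delta\to0$. By (\ref{triples}) and (\ref{value}),
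\begin{align*}
\log c_{j,k}&\geq-\tau j-\alpha-e-hH(z)-hH(w)-\psi(\delta)j-o(j)\\
&\geq-j\big(I_{F,a}(1,\kappa)+3\delta+\psi(\delta)\big)-o(j).
\end{align*}
Letting $\delta\to0$ proves (\ref{lowB}), and so the first statement of Theorem 2.

Together with the positivity of each $c_{j,k}$, this gives $c_{j,k}\geq2^{-O(j+k+1)}$ for all $j,k$. The second statement now follows from Lemma 5. \hfill$\Box$

\head{4. What is the value of the exponent ?}
To prove Theorem 3(a) we find an arc that lies in every $D_{F,a}$. Gradients are taken in the coordinates $(\log z,\log w)$. The {\em ratio} of a vector is its first coordinate divided by its second. By Lemma 6,
\[
W_d=\prod_{i=1}^d\frac z2\,g_i(z)g_i(w).
\]

Consider the curve $W_2=1$ for $1.7468\leq z\leq1.753$. On it $w$ is a decreasing function of $z$, found by solving a quadratic. Direct evaluation gives the following facts.

\blk(i) Throughout, $0.64<w<0.656$, and the gradient
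\[
\nabla\log W_2=\Big(2+\frac{2z^2+z}{z^2+z+2},\ \frac{2w^2+w}{w^2+w+2}\Big)
\]
has ratio between $6.4$ and $6.6$. In particular $z^2w$ decreases as $z$ increases.

\blk(ii) We have $z^2w>2$ at $z=1.7468$ and $z^2w<2$ at $z=1.7469$. The point with $z^2w=2$ has $z=z_0$, the number in Theorem 3.

\blk(iii) Throughout, $0.9758<g_3(w)<0.9761$. The increasing function $\frac z2g_3(z)$ equals $1.0242\ldots$ at $z=1.752$ and $1.0250\ldots$ at $z=1.753$. So there is a first point $(z_1,w_1)$ at which $W_3=1$, and $1.752<z_1<1.753$. There the ratio of $\nabla\log W_3$ lies between $9.4$ and $9.6$.

\medskip
Let $\Gamma$ be the arc $z_0\leq z\leq z_1$. On it $z^2w\leq2$, $W_2=1$ and $W_3\leq1$.

\blk{\bf Lemma 10} {\em For every pattern, $\Gamma\subseteq D_{F,a}$.}

\blk{\sc Proof :} Let $(z,w)\in\Gamma$. We have $W_{F,a}(z,w)=\prod_{x<a}\beta_x$, where $\beta_x=\frac z2q_x(z)q_x(w)$, and we must show that this product is at most 1. Let $f<f'$ be the two smallest positive elements of $F$, when they exist. We sort the factors by the degree of $x$.

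\blk{\em Degree 1.} Here $\beta_x=W_1\leq0.8765\cdot1.3765\cdot0.828<1$.

\blk{\em Degree 2.} Under $\nu_{x,s}$ the residue classes modulo $f$ are independent, and $x-f\in R$ has probability $1/(2q_{x-f}(s))$. Hence
\begin{equation}\label{deg2}
\pi_x(s)=\frac12-\frac1{4q_{x-f}(s)} .
\end{equation}
If $x<2f$, then $x-f$ has degree 1 and (\ref{deg2}) gives $q_x=g_2$. We pair $x$ with $x-f$, and $\beta_{x-f}\beta_x=W_2=1$.

If $x\geq2f$, then $x-f$ has degree 2. Lemma 6 gives $q_{x-f}(z)\leq g_2(z)<5/4$, so $\pi_x(z)\leq0.3$. By (\ref{deg2}) and (\ref{triv}), $\pi_{x-f}(w)\leq1/4$. So $q_{x-f}(w)\geq0.91$ and $\pi_x(w)\geq0.225$. Therefore
\[
\beta_x\leq0.8765\,(1+0.753\cdot0.3)(1-0.344\cdot0.225)<1 .
\]

\noindent{\em Degree 3.} We claim that $1/\pi_x(w)\leq u_3(w)$. As $w<1$, this gives $q_x(w)\leq g_3(w)$, and then $\beta_x\leq W_3/W_2\leq1$ by Lemma 6.

Put $\omega=1/w$ and $S=\{x,x-f,x-f'\}$. Let $\Prob'$ and $\E'$ refer to $\nu_{x,w}$ conditioned on $R\cap S=\emptyset$. Then
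\[
\frac1{\pi_x(w)}=\sum_{T\subseteq S}\E'\,\omega^{X_x(R)-X_x(R\cup T)} .
\]
Adding $x$ to $R$ creates no new element of $F+R$ below $x$. Adding $x-f$ can create only $x-f$. Adding $x-f'$ can create only $x-f'$ and $y:=x-f'+f$.

If $f'=2f$, then $y=x-f$, and the sum is at most $2(1+\omega+2\omega^2)=u_3(w)$. Otherwise $y\notin S$. Then $R\mapsto R\cup\{y\}$ maps the sets with $y\notin F+R$ injectively to sets with $y\in F+R$, and it multiplies weights by at least $\omega$. So $\Prob'(y\notin F+R)\leq1/(1+\omega)$, and the sum is at most
\[
2(1+\omega)\Big(1+\omega\Big(1+\frac{\omega-1}{1+\omega}\Big)\Big)=2(1+\omega+2\omega^2)
\]
again. This proves the claim.

\blk{\em Degree at least 4.} By Lemma 6 and (\ref{triv}), $\beta_x\leq\frac z2g_4(z)\leq0.8765\cdot1.128<1$. \hfill$\Box$

\blk{\sc Proof of Theorem 3}(a) : Let $2k\leq j\leq9k$. By (i)--(iii) and continuity, there is a point $(z,w)\in\Gamma$ at which
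\[
(j,k)=\tau\,(2,1)+\rho_2\nabla\log W_2+\rho_3\nabla\log W_3,
\]
where $\tau,\rho_2,\rho_3\geq0$, $\tau=0$ unless $z=z_0$, and $\rho_3=0$ unless $z=z_1$. For $j\leq6k$ we can take $z=z_0$. Let $v=j\log z+k\log w$. By convexity, $v$ is the maximum of this linear form subject to $z^2w\leq2$ and $W_2^{\rho_2}W_3^{\rho_3}\leq1$. It is therefore also the maximum in the theorem. Lemma 10 gives $I(j,k)\geq v$.

Suppose that $(\rho_2,\rho_3)$ is proportional to a non-zero pair $(h_2,h_3)\in\N^2$. Put
\[
f=h_2+h_3,\qquad a=2h_2+3h_3,\qquad F=\{0,f,2f\}\cap[0,a).
\]
Splitting into residue classes modulo $f$ gives $W_{F,a}=W_2^{h_2}W_3^{h_3}$. So $I(j,k)\leq I_{F,a}(j,k)\leq v$. This covers a dense set of values of $k/j$, and the rest follow by continuity. \hfill$\Box$

\blk{\sc Proof of Theorem 3}(b) : Fix $0<\eta\leq1/4$. Below, `bounded' means effectively bounded in terms of $\eta$. Put $\lambda_{F,a}=a^{-1}\log P_{F,a}$. For each pattern $(F,a)$ we shall find a pattern $(F',a')$ of bounded length with
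\begin{equation}\label{approx}
\lambda_{F',a'}(s)\geq\lambda_{F,a}(s)-\eta\qquad(\eta\leq s\leq2).
\end{equation}
This suffices. Indeed, if $(z,w)\in D_{F',a'}$ is given by Lemma 7, then $(2^{-2\eta}z,w)\in D_{F,a}$, and so $I_{F',a'}(j,k)\leq I_{F,a}(j,k)+4\eta j$.

First replace $F$ by the set $F_L$ of its $L$ smallest elements, if it has more. For $s\geq1$ this cannot decrease $P_{F,a}(s)$. For $s<1$, note that $X_{F_L,a}=X_{F,a}$ on the increasing event that $F_L+R\supseteq[\max F_L,a)$. So Harris's inequality gives $P_{F_L,a}(s)\geq(1-2^{-L})^aP_{F,a}(s)$. At the cost of $\eta/2$ in (\ref{approx}), we may thus assume that $F=\{f_1,\dots,f_L\}$ with $L$ bounded.

Next we approximate $\lambda_{F,a}$ by a local average. Let $\delta>0$ be small in terms of $\eta$. The $i$-fold sumset $Q$ of $F$ has at most $(i+1)^L$ elements, so $|Q+F|\leq(1+\delta)|Q|$ for some bounded $i$. Give the integers independent uniform labels from the unit interval. Put $x$ and $y$ in the same {\em cell} if the least labels in $x+Q$ and $y+Q$ occur at the same integer. For $f\in F$, the points $x$ and $x-f$ lie in different cells with probability at most $2\delta$.

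Omit from the count $X_{F,a}$ every $x$ for which $x-F$ does not lie within one cell. Each omission changes $\log P_{F,a}(s)$ by at most $\log(1/\eta)$. Afterwards different cells involve disjoint parts of $R$, so the logarithm is a sum over cells. Share each cell's term equally among its points in $[0,a)$, and average over the labels. This gives numbers $\Phi(x)$ with $|\Phi(x)|\leq\log(1/\eta)$ and
\begin{equation}\label{local}
\Big|\lambda_{F,a}(s)-\frac1a\sum_{0\leq x<a}\Phi(x)\Big|\leq2L\delta\log(1/\eta).
\end{equation}
The cell of $x$ lies in $x+Q-Q$ and is determined by the labels in $x+Q-Q+Q$. Hence, for some bounded $B\geq i+1$, the number $\Phi(x)$ depends only on $s$, on $i$, and on the following data, where $|m_1|,\dots,|m_L|\leq B$: which relations $\sum m_lf_l=0$ hold, and which points $x+\sum m_lf_l$ lie in $[0,a)$.

Consider the real vectors at which every integer linear form with coefficients at most $B$ in absolute value has the same sign (positive, negative or zero) as at $(f_1,\dots,f_L,a)$. They form a relatively open rational cone, one of boundedly many. Every point of such a cone is within bounded distance of an integer point of the cone: round to the lattice in its span, and add a fixed, sufficiently large integer vector of the cone. Apply this to the multiple of $(f_1,\dots,f_L,a)$ whose last coordinate is $n$.

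We obtain a pattern $(F',a')$ with $a'=n+O(1)$ and the same relations, so (\ref{local}) holds for it with the same $i$. The thresholds $-\sum m_lf_l/a$ and $1-\sum m_lf_l/a$ for $x/a$ move by $O(1/n)$. Hence so does the average of $\Phi$. Taking $\delta$ small and then $n$ large gives (\ref{approx}). \hfill$\Box$

\blk{\sc Proof of Corollary 4 :} By Lemma 5, $p_r=\sum_{2k-j=r}c_{j,k}$. Summing Theorem 1 over $j$ gives the first estimate.

Since $I(j,k)\geq j/2$, the terms of $p_{-r}$ with $k$ larger than a suitable constant multiple of $r$ are negligible. Theorem 2 and Lemma 7 then give the second estimate, with
\[
\log\theta=\min_{\kappa\geq0}I(2\kappa+1,\kappa).
\]
As $z_1^2w_1>1$, Lemma 10 gives $\theta\geq z_1>1.75$.

For the upper bound, $W_5(z,z^{-2})$ equals $1/32$ at $z=1$ and $1.03\ldots$ at $z=1.83$. So it equals 1 at some $z$ in between. Let $(j,k)$ be the gradient of $\log W_5$ at $(z,z^{-2})$. Then $j>5$ and $k\leq\E X_{[0,5),5}<1$. By convexity $I(j,k)\leq(j-2k)\log z$, and so $\theta\leq z<1.83$. \hfill$\Box$

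\head{5. Concluding remarks}
The main question left open is the closed form of $I(j,k)$ for $j>9k$. The optimal patterns in Theorem 3(a) are arithmetic progressions. It is natural to ask whether, for all $j\geq2k$,
\[
I(j,k)=\sup\{j\log z+k\log w\ :\ z^2w\leq2,\ W_d(z,w)\leq1\mbox{ for all }d\geq1\}.
\]
We have not proved this. At the extreme $k=0$ we know that $0.80<I(1,0)<0.90$. The lower bound comes from Lemma 10, and the upper bound from the fact that $W_7(1.86,w)>1$ for all $w>0$. Since $I(0,k)=2k$, it is exponentially more likely that a set misses $2k$ sums and no differences than that it misses $2k$ differences and no sums.

We have not tried to optimise the exponent $4/5$ in Theorem 1. It comes from the size of $B_1+B_2$, and it would be interesting to know how sparse the sum of two bases of order two of $\N$ can be.

\head{References}
\noindent
[1] M. Campos, M. Collares, R. Morris, N. Morrison and V. Souza, {\em The typical structure of sets with small sumset}, arXiv:1910.11324.
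\newline
[2] C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, {\em Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971), 89--103.
\newline
[3] B. Green and R. Morris, {\em Counting sets with small sumset and applications}, Combinatorica 36 (2016), 129--159.
\newline
[4] S. Harvey-Arnold, S.J. Miller and F. Peng, {\em Distribution of missing differences in diffsets}, arXiv:2001.08931.
\newline
[5] P.V. Hegarty, {\em Some explicit constructions of sets with more sums than differences}, Acta Arith. 130 (2007), 61--77.
\newline
[6] O. Lazarev, S.J. Miller and K. O'Bryant, {\em Distribution of missing sums in sumsets}, Exp. Math. 22 (2013), 132--156.
\newline
[7] G. Martin and K. O'Bryant, {\em Many sets have more sums than differences}, in: Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc. (2007), 287--305.
\newline
[8] R. Nenadov and L. Verlinde, {\em The typical structure of sets with large sumset}, arXiv:2605.29680.
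\newline
[9] D. Raikov, {\em \"Uber die Basen der nat\"urlichen Zahlenreihe}, Mat. Sbornik N.S. 2 (1937), 595--597.
\newline
[10] A. St\"ohr, {\em Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen}, Math. Z. 42 (1937), 739--743.
\newline
[11] Y. Zhao, {\em Sets characterized by missing sums and differences}, J. Number Theory 131 (2011), 2107--2134.

\end{document}
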